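\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cost}{\mathsf{C}}
\newcommand{\Mos}{\mathsf{T}}
\newcommand{\sO}{\tilde{O}}
\DeclareMathOperator{\maxdeg}{maxdeg}
\DeclareMathOperator{\diag}{diag}
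\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\Ker}{Ker}

\title{Row Reduction of Skew Polynomial Matrices at the Cost of Multiplication, with Applications to Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the shift register problem behind the decoding of $\ell$-Interleaved Gabidulin codes in complexity $\sO(\ell\mu^{\omega-1})$ for arbitrary moduli. Here $\mu$ is the size of the problem and $\omega$ is an exponent for matrix multiplication. We perform the interpolation step for Mahdavifar--Vardy codes, with $n$ constraints and list size $\ell$, in complexity $\sO(\ell n^{\omega-1})$. Earlier algorithms were either at least quadratic in the length or carried a factor $\ell^\omega$.
More generally, over any skew polynomial ring $\F_{q^s}[x;\theta]$ we compute a weak Popov form of an arbitrary matrix, and the Popov form of a non-singular matrix for an arbitrary shift, deterministically and within the cost bound for one matrix product. Reductions in the opposite direction show that this is the natural limit.
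\end{abstract}

\section{Introduction}

Many decoders for rank-metric and subspace codes come down to finding a short vector in a module over a skew polynomial ring $\F_{q^s}[x;\theta]$. Puchinger, Rosenkilde, Li and Sidorenko \cite{PRLS} treated this task as row reduction of a basis. They solved the key equation of $\ell$-Interleaved Gabidulin codes in $O(\ell\mu^2)$ operations for binomial moduli and $O(\ell^2\mu^2)$ for general ones, and the interpolation step for Mahdavifar--Vardy (MV) codes in $O(\ell n^2)$ operations. The known divide-and-conquer algorithms are subquadratic in the length, but they pay for this with a factor $\ell^\omega$.

Our aim is to keep the linear dependence on $\ell$ while reaching the best exponent in the length, and to do so through a general result on row reduction. All our bounds are values of the function
\begin{equation}\label{eq:C}
 \Cost(m,D)=mD\min\{D,ms\}^{\omega-2},
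\end{equation}
which for $D\ge m$ is the cost bound for multiplying two $m\times m$ skew polynomial matrices of degree $D/m$. The table compares the results in the range that matters for rank-metric codes, without logarithmic factors. In the middle column the earlier algorithms are credited with the fastest multiplication known today.
\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
 & \cite{PRLS} & \cite{SB,Alek,BJPR,BJR} with \cite{YCQ} & This paper\\
\midrule
Shift registers, $\mu\le s$ & $\ell\mu^2$ or $\ell^2\mu^2$ & $\ell^\omega\mu^{\omega-1}$ & $\ell\mu^{\omega-1}$\\
MV interpolation & $\ell n^2$ & $\ell^\omega n^{\omega-1}$ & $\ell n^{\omega-1}$\\
Row reduction, size $m$, degree $d\le s/m$ & $m^3d^2$ & $m^{2\omega-1}d^{\omega-1}$ & $m^\omega d^{\omega-1}$\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{ssec:related} reviews earlier work and Section~\ref{sec:prelim} fixes notation and the cost model. Section~\ref{sec:decoding} states the results for the two decoding problems. Section~\ref{sec:rowred} treats general matrices (Theorems~\ref{thm:wpf} and~\ref{thm:popov}), and Section~\ref{sec:special} the special matrices that come from decoding. Section~\ref{sec:lower} says in which sense the bounds are optimal.

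\subsection{Related Work}\label{ssec:related}

Write $\mathsf M(n)$ for the cost of multiplying skew polynomials of degree $n$. When the moduli are powers of $x$, the shift register problem was solved in $O(\ell\mu^2)$ in \cite{SJB} and in $\sO(\ell^\omega\mathsf M(\mu))$ in \cite{SB}; see \cite{BJPR} for this form of the bound. The skew Alekhnovich algorithm \cite{Alek} row reduces general non-singular matrices, but it multiplies matrices whose degree is the orthogonality defect, which can reach $md$. Bartz, Jerkovits, Puchinger and Rosenkilde \cite{BJPR} gave a fast algorithm for skew approximant bases, on which we build, and deduced interpolation in $\sO(\ell^\omega\mathsf M(n))$. The same bound is obtained in \cite{BJR}, where $\sO(\ell^{\omega-1}\mathsf M(n))$ is left as a target. Our bound $\Cost(\ell,n)$ always meets that target, and for $n\le s$ it is as small as $\ell\,\mathsf M(n)$.

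These comparisons use $\mathsf M(n)=\sO(n\min\{n,s\}^{\omega-2})$. Caruso and Le Borgne \cite{CLB} proved this for $n\ge s$ and conjectured it in general. Ye, Cao and Qiu \cite{YCQ} recently derived the remaining case from work of Couveignes and Ezome \cite{CE}. Chen and Ye \cite{CY} gave a matching lower bound.

For ordinary polynomials, the case $s=1$, our upper bounds are known \cite{GJV,GSSV,ZL,NV,RS}, and we borrow several ideas from that setting. Cutting polynomials into pieces of equal degree is the partial linearisation of \cite{Sto06,GSSV}. Finding the pivot degrees recursively and the basis afterwards is due to Jeannerod, Neiger, Schost and Villard \cite{JNSV}. The duality of simultaneous and Hermite--Pad\'e approximation \cite{BL} was turned into a fast algorithm by Rosenkilde and Storjohann \cite{RS}. Khichane and Neiger \cite{KN} solve structured linear systems deterministically by polynomial approximation.

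Two steps take a different route from those works. Section~\ref{ssec:doubling} uses a doubling scheme in the spirit of high-order lifting \cite{Sto03} and of cyclic reduction, which needs neither an expansion point nor full rank. Section~\ref{ssec:shift} handles arbitrary shifts by combining structured rank profiles with the doubling of Keller-Gehrig \cite{KG}, and needs no Hermite or Smith form.

\section{Preliminaries}\label{sec:prelim}

\subsection{Skew Polynomials and the Cost Model}

Throughout, $\F=\F_{q^s}$, the automorphism $\theta$ generates the Galois group of $\F/\F_q$, and $\R=\F[x;\theta]$, so that $xa=\theta(a)x$. The ring $\R$ lies in the skew field $\LL$ of series $f=\sum_{k\le\deg f}[f]_kx^k$. We write $\lfloor f\rfloor\in\R$ for the polynomial part of $f$, and $\{f\}=f-\lfloor f\rfloor$. Letting $\theta$ act on coefficients, we have $x^kf=\theta^k(f)x^k$. The congruence $f\equiv r \bmod g$ means $f-r\in\R g$. The evaluation of $f\in\R$ at $a\in\F$ is $f(a)=\sum_k[f]_k\theta^k(a)$.

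The map $ax^k\mapsto\theta^{-k}(a)x^k$ is an anti-isomorphism from $\R$ to $\F[x;\theta^{-1}]$. Hence each statement below about rows and left modules has a \emph{column version} for right modules, at the same cost.

Elements of $\F$ are written in a normal basis. Constants that depend only on this basis are precomputed, and operations on indices and shifts are not counted. \emph{Complexity $\sO(T)$} means $sT$ operations in $\F_q$, up to factors polylogarithmic in $s$ and the input size. The unit is thus one operation in $\F$, as in \cite{PRLS}: powers of $\theta$ permute coordinates, a product takes $\sO(s)$ operations in $\F_q$ \cite{CE}, and an inverse takes $O(\log s)$ products \cite{IT}.

We fix $\omega\in(2,3]$ such that a bilinear algorithm over $\F_q$ multiplies $n\times n$ matrices in $O(n^\omega)$ operations. One may take $\omega=2.372$ \cite{ADW} and, according to recent preprints, any $\omega>9/4$ \cite{OAI,DLSW}. Both $\Cost(m,D)/m$ and $\Cost(m,D)/D$ are non-decreasing in each argument, so $\Cost$ is superadditive in each argument. Scaling the arguments by a constant changes $\Cost$ by at most a constant factor.

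\subsection{Matrices and their Products}

Vectors are rows, $e_j$ is a unit vector, and $|\beta|$ is the sum of the entries of an integer vector $\beta$. The largest degree of an entry is written $\deg v$ for a vector and $\maxdeg A$ for a matrix. The following is essentially the result of \cite{CLB,YCQ}. We recall the argument because \cite{YCQ} states it only for the Frobenius automorphism.

\begin{proposition}\label{prop:mult}
Two matrices in $\R^{m\times m}$ of max-degree at most $d$, $d\ge1$, can be multiplied in complexity $\sO(\Cost(m,md))=\sO(m^\omega d\min\{d,s\}^{\omega-2})$.
\end{proposition}
\begin{proof}
Let $E$ be the algebra of $\F_q$-valued functions on the Galois group. The generator $\theta$ permutes its $s$ coordinates cyclically. By \cite{CE} there are Galois equivariant $\F_q$-linear maps $\alpha:\F\to E^r$ and $\beta:E^r\to\F$, with $r=O(1+\log s)$, such that $ab=\beta(\alpha(a)\alpha(b))$. They are convolutions and cost $\sO(s)$ operations in $\F_q$. Applied to coefficients, they reduce a product in $\R$ to $r$ products in $E[x;\theta]$. These are products of $s$-periodic band matrices with $d+1$ diagonals, which for $d\le s$ take $O((s/d)d^\omega)$ operations in $\F_q$.

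For $d>s$, regard the factors as polynomials in the central element $x^s$ whose coefficients have degree less than $s$. The bilinear algorithm of \cite{CK} needs $\sO(d/s)$ operations on such coefficients. Finally, bilinear matrix multiplication is valid over the $\F_q$-algebra $\R$.
\end{proof}

If $W\in\LL^{m\times m}$ has max-degree $0$ and an invertible constant term, the Newton iteration $X\leftarrow X+X(I-WX)$ gives $d$ terms of $W^{-1}$ within the same bound.

\subsection{Popov Forms and Approximant Bases}\label{ssec:popov}

A \emph{shift} $w\in\ZZ^m$ orders the monomials $x^ke_j$ lexicographically by $(k+w_j,j)$. For the largest monomial of a vector $v\neq0$, this pair consists of the \emph{$w$-degree} $\deg_wv$ and the \emph{leading position} of $v$. A matrix $B$ whose rows have $w$-degrees $\rho_i\in\ZZ$ is \emph{$w$-reduced} if
\begin{equation}\label{eq:red}
 \deg_w(cB)=\deg_\rho c\qquad\text{for all vectors $c$ over $\R$.}
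\end{equation}
It is in \emph{$w$-weak Popov form} if its rows have distinct leading positions. Then no leading monomials cancel in $cB$, so $B$ is $w$-reduced. A weak Popov basis of a module $\M\subseteq\R^m$ is obtained by choosing, for each leading position that occurs in $\M$, any element of least $w$-degree with that position. All weak Popov bases arise in this way \cite[Lemma~1]{PRLS}.

If $\R^m/\M$ has finite dimension over $\F$, every position $j$ occurs. The \emph{pivot degree} $\delta_j$ is then the least $k$ such that $x^ke_j$ is the leading monomial of an element of $\M$. The monomials $x^ke_j$ with $k<\delta_j$ are called \emph{standard}.

\begin{lemma}\label{lem:pivot}
In this situation the following holds.
\begin{enumerate}
\item[(a)] The standard monomials form a basis of $\R^m/\M$, so $\M$ has codimension $|\delta|$. For each $j$, exactly one element of $\M$ differs from $x^{\delta_j}e_j$ by a combination of standard monomials. These elements form a weak Popov basis $P$, the \emph{$w$-Popov basis}.
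\item[(b)] The elements of $\M$ of negative $w$-degree form a space of dimension $\sum_j\max\{0,-w_j-\delta_j\}$.
\item[(c)] If $c$ has leading monomial $x^ke_j$ for the shift $w+\delta$, then $cP$ has leading monomial $x^{k+\delta_j}e_j$ for the shift $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The leading monomials of $\M$ are exactly the non-standard ones. Cancelling them repeatedly gives (a), and counting them gives (b). For (c), the map $x^ke_j\mapsto x^{k+\delta_j}e_j$ is strictly increasing from the first order to the second.
\end{proof}

An \emph{approximant} of order $d$ of a matrix $F$ is a vector $p$ with $pF\equiv0\bmod x^d$. The algorithm of \cite{BJPR} has cost $\sO(m^\omega\mathsf M(d))$, which with Proposition~\ref{prop:mult} reads as follows.

\begin{proposition}[\cite{BJPR}]\label{prop:pm}
Let $F$ be a matrix over $\R$ with $O(m)$ rows and columns. For any shift $w$, a $w$-weak Popov basis of its approximants of order $d$ can be computed in $\sO(\Cost(m,md))$.
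\end{proposition}

\begin{corollary}\label{cor:ker}
Suppose also that $\maxdeg F\le d$ and $t-w_j\le d$ for all $j$. The rows of $w$-degree at most $t$ of some $w$-weak Popov basis of the left kernel of $F$ can be computed in $\sO(\Cost(m,md))$. We denote the result by $\Ker(F,w,t)$.
\end{corollary}
\begin{proof}
A vector of $w$-degree at most $t$ has degree at most $d$. So it lies in the kernel if and only if it is an approximant of order $2d+1$.
\end{proof}

\section{The Decoding Problems}\label{sec:decoding}

\subsection{Interleaved Gabidulin Codes: Shift Register Synthesis}

The syndrome, Gao and error-and-erasure key equations are all cases of the following problem \cite[Section~3.1]{PRLS}.

\begin{problem}[MgLSSR]\label{prob:sr}
Given $f_i,g_i\in\R$ with $g_i\ne0$ and $\deg f_i\le\deg g_i$ for $1\le i\le\ell$, and integers $\gamma_0,\dots,\gamma_\ell\ge0$, find $(\lambda,r_1,\dots,r_\ell)\in\R^{\ell+1}$ with $\lambda\neq0$ of least degree such that
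\[
 \lambda f_i\equiv r_i\bmod g_i,\qquad \deg r_i+\gamma_i<\deg\lambda+\gamma_0\qquad(1\le i\le\ell).
\]
\end{problem}

Let $\mu=\max_{i\ge1}\{\gamma_i+\deg g_i\}$, which we assume to be positive, and let $\M$ be the module defined by the congruences. The inequalities say that the leading position for the shift $\gamma$ is $0$. Hence row $0$ of the $\gamma$-Popov basis of $\M$ is a solution. The whole basis can have about $\ell^2\mu$ coefficients, so, like the demand-driven algorithm of \cite{PRLS}, we compute its zeroth column.

\begin{theorem}\label{thm:main}
For all moduli $g_i$ and all $\ell,\mu,s$, a solution of Problem~\ref{prob:sr} and the zeroth column of the $\gamma$-Popov basis of $\M$ can be computed deterministically in complexity
\[
 \sO\big(\ell\mu\min\{\mu,\ell s\}^{\omega-2}\big)\subseteq\sO(\ell\mu^{\omega-1}).
\]
\end{theorem}
\begin{proof}
Theorem~\ref{thm:sr} in Section~\ref{ssec:dual} gives the column. Its first entry is $\lambda$, and $\deg\lambda\le\mu$. The $r_i$ are the remainders of $\lambda f_i$ modulo $g_i$, which cost $\sO(\ell\,\Cost(1,\mu))\subseteq\sO(\Cost(\ell,\mu))$.
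\end{proof}

For a code of length $n$ we have $\mu=O(n)$. The key equation is thus solved in $\sO(\ell n^{\omega-1})$, whatever the evaluation points are.

\subsection{Mahdavifar--Vardy Codes: Interpolation}

\begin{problem}[\cite{MV}, {\cite[Section~3.2]{PRLS}}]\label{prob:mv}
Let $\ell,k,n$ be positive integers with $\binom{\ell+1}2(k-1)<n\le s$, and put $\chi=\lceil\frac{n+1}{\ell+1}+\frac12\ell(k-1)\rceil$. Given $\F_q$-independent $a_1,\dots,a_n\in\F$ and elements $y_{i,t}\in\F$, find $0\neq Q\in\R^{\ell+1}$ with
\[
 Q_0(a_i)+\sum_{t=1}^\ell Q_t(y_{i,t})=0\quad(1\le i\le n),\qquad \deg Q_t<\chi-t(k-1)\quad(0\le t\le\ell).
\]
\end{problem}

\begin{theorem}\label{thm:mv}
Problem~\ref{prob:mv} can be solved deterministically in complexity $\sO(\ell n^{\omega-1})$.
\end{theorem}
\begin{proof}
If $\ell\ge n$, then $k=\chi=1$ and we may set $Q_t=0$ for $t>n$. So assume $\ell\le n$. Let $G$ be the annihilator polynomial of the $a_i$, which has degree $n$, and let $R_t$ of degree less than $n$ satisfy $R_t(a_i)=y_{i,t}$. By \cite[Section~3.2]{PRLS}, the vectors $Ge_0$ and $e_t-R_te_0$ $(1\le t\le\ell)$ form a basis of the module defined by the equations. Moreover, for the shift $(t(k-1))_t$, a row of least shifted degree in a weak Popov basis is a solution.

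Lemma~\ref{lem:crt}, with $b_i=\theta(a_i)/a_i$ and $c_{i,t}=y_{i,t}/a_i$, gives $G$ and the $R_t$ in $\sO(\Cost(\ell,n))$. The column degrees of the basis sum to $n$, so Theorem~\ref{thm:popov} gives the Popov basis in $\sO(\Cost(\ell+1,n+1))$.
\end{proof}

\section{Row Reduction of General $\R$-matrices}\label{sec:rowred}

\subsection{Mosaic Matrices}

We first study a skew analogue of mosaic Toeplitz matrices. All unbalanced degrees in this paper are handled through it.

\begin{definition}
Let $F$ be a matrix over $\LL$, with a height $\beta_i\ge0$ for each row and a finite interval $W_j\subset\ZZ$, the \emph{window}, for each column. The \emph{mosaic} $\Mos(F,\beta,W)$ is the matrix over $\F$ with rows $(i,k)$ for $0\le k<\beta_i$, columns $(j,h)$ for $h\in W_j$, and entries
\[
 [x^kF_{ij}]_h=\theta^k([F_{ij}]_{h-k}).
\]
It has \emph{type $(m,D)$} if $F$ has at most $m$ rows and columns, and the mosaic has at most $D$ rows and columns.
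\end{definition}

We identify a vector $p$ over $\R$ satisfying $\deg p_i<\beta_i$ with its list of coefficients. Then $p\,\Mos(F,\beta,W)$ lists the coefficients of $pF$ in the windows. A block matrix is a mosaic exactly when each diagonal step inside a block applies $\theta$. Hence transposing a mosaic, or cutting its blocks, gives a mosaic. We store the first row and column of each non-empty block, which makes $O(mD)$ elements.

Let $T$ have type $(m,D)$ with $D\ge m$, and put $d=\lceil D/m\rceil$. Cut its block rows into at most $2m$ pieces of height at most $d$. Then $T=\Mos(F,\beta,W)$ with $\beta_i\le d$, windows $W_j=[d,d+\nu_j)$ and a polynomial matrix $F$. We have $pT=0$ if and only if
\begin{equation}\label{eq:mosker}
 (pF-r)_j\equiv0\bmod x^{d+\nu_j}\qquad\text{for all } j
\end{equation}
for some vector $r$ with $\deg r<d$, and this $r$ is unique. So the left kernel of $T$ is isomorphic to the space of solutions $(p,r)$ of \eqref{eq:mosker} that have negative degree for the shift $w^*=(-\beta,-d,\dots,-d)$.

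\begin{lemma}\label{lem:mosaic}
Let $T$ be a mosaic of type $(m,D)$, and let $X$ be a matrix over $\F$ with at most $m$ rows. In complexity $\sO(\Cost(m,D))$ one can compute \textup{(a)} $XT$ from $X$, and \textup{(b)} $X$ from $XT$, provided that the rows of $T$ are independent.
\end{lemma}
\begin{proof}
For $D\le m$, dense linear algebra takes $O(mD^{\omega-1})=O(\Cost(m,D))$ operations. For $D>m$, cut the block columns too, so that $\nu_j\le d$. Now $F$ has $O(m)$ rows and columns and max-degree less than $2d$, and (a) follows from Proposition~\ref{prop:mult}.

For (b), append the $y\le m$ rows of $XT$ to $T$ as blocks of height one. The result is a mosaic whose left kernel has dimension $y$. Multiplying congruence $j$ in \eqref{eq:mosker} on the right by $x^{d-\nu_j}$ gives an approximant problem of order $2d$, to which we apply Proposition~\ref{prop:pm} with shift $w^*$. By \eqref{eq:red}, the vectors $x^kb$, with $b$ a basis row and $0\le k<-\deg_{w^*}b$, yield an $\F$-basis $(X'\mid Z)$ of the kernel. The $y\times y$ matrix $Z$ is invertible because the rows of $T$ are independent. Computing $X=-Z^{-1}X'$ costs $O(m^{\omega-1}D)\subseteq O(\Cost(m,D))$.
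\end{proof}

Taking all heights equal to $d+1$ and all windows equal to $[0,2d]$ gives exact division.

\begin{corollary}\label{cor:div}
Let $X,F$ be matrices over $\R$ with $O(m)$ rows and columns and max-degree at most $d$. If the rows of $F$ are independent, then $X$ can be computed from $F$ and $XF$ in $\sO(\Cost(m,md))$.
\end{corollary}

\subsection{Pivot Degrees and Rank Profiles}

Let $F$ be a matrix over $\R$ with at most $m$ rows and columns, and let $(j_1,\dots,j_D)$ be a sequence of column indices. Let $o_j(t)$ count the occurrences of $j$ among $j_1,\dots,j_t$, and put
\[
 \A_t=\{p : (pF)_j\equiv0\bmod x^{o_j(t)}\text{ for all }j\}.
\]
The module $\A_t$ has codimension at most one in $\A_{t-1}$. Its vector of pivot degrees $\delta^{(t)}$ therefore exceeds $\delta^{(t-1)}$ by zero or a unit vector, and we store only these increments. Column $j$ of $F$ matters only modulo $x^{o_j(D)}$, so the input has size $O(mD)$. Algorithm~\ref{alg:approx} follows the strategy of \cite{JNSV}.

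\begin{algorithm}[ht]
\caption{Approximants, one condition at a time}\label{alg:approx}
\begin{algorithmic}[1]
\Require $F$, a sequence $(j_1,\dots,j_D)$ and any shift $w$.
\Ensure $\delta^{(1)},\dots,\delta^{(D)}$ and the $w$-Popov basis of $\A_D$.
\If{$D=1$}
 \State $\delta^{(1)}\gets e_i$ for the least $(w_i,i)$ with $[F_{ij_1}]_0\ne0$, or $\delta^{(1)}\gets0$ if there is none.
\Else
 \State $h\gets\lfloor D/2\rfloor$. Recurse on $F$, $(j_1,\dots,j_h)$, $w$, to get $\delta^{(1)},\dots,\delta^{(h)}$ and a basis $P$.
 \State $G\gets PF\diag(x^{-o_j(h)})$, with column $j$ taken modulo $x^{o_j(D)-o_j(h)}$.\label{l:res}
 \State Recurse on $G$, $(j_{h+1},\dots,j_D)$, $w+\delta^{(h)}$, and add $\delta^{(h)}$ to get $\delta^{(h+1)},\dots,\delta^{(D)}$.
\EndIf
\State Compute the Popov basis of $\A_D$ from $\delta^{(D)}$.\label{l:known}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:approx}
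Algorithm~\ref{alg:approx} is correct and has complexity $\sO(\Cost(m,D))$, for all $m,D\ge1$.
\end{theorem}
\begin{proof}
The module $\A_1$ is the kernel of $p\mapsto\sum_i[p_i]_0[F_{ij_1}]_0$, which settles $D=1$. If $\A'_t$ denotes the modules of the second call, then $\A_{h+t}=\A'_tP$. By Lemma~\ref{lem:pivot}(c) the pivot degrees add.

In Line~\ref{l:known}, put $\delta=\delta^{(D)}$ and $T=\Mos(F,\delta,W)$ with $W_j=[0,o_j(D))$. Let $Y$ list the coefficients of $\diag(x^{\delta_i})F$ in these windows. By Lemma~\ref{lem:pivot}(a), $T$ has $|\delta|\le D$ rows, they are independent, and the Popov basis is $\diag(x^{\delta_i})-X$ where $XT=Y$. So Lemma~\ref{lem:mosaic}(b) applies. Line~\ref{l:res} evaluates the corresponding expression $Y-XT$ for $\delta^{(h)}$ and the windows $[o_j(h),o_j(D))$, by Lemma~\ref{lem:mosaic}(a). By superadditivity, each of the $O(\log D)$ levels of the recursion costs $\sO(\Cost(m,D))$.
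\end{proof}

\begin{corollary}\label{cor:profile}
Let $T$ be a mosaic of type $(m,D)$ with $D\ge m$. Order its rows in any way that keeps the natural order within each block. The rows that depend on their predecessors can be determined in $\sO(\Cost(m,D))$.
\end{corollary}
\begin{proof}
After transposing we may treat columns instead. Apply Algorithm~\ref{alg:approx} to the system \eqref{eq:mosker} with shift $w^*$. The sequence first lists each index $j$ exactly $d$ times. It then lists the block indices of the columns of $T$, in the given order. Its length is $O(D)$. After $t$ terms of the second part, the solutions of negative degree correspond to the left kernel of the first $t$ columns. Lemma~\ref{lem:pivot}(b) gives the dimension of that kernel, and column $t$ depends on its predecessors exactly when the dimension does not drop.
\end{proof}

\subsection{Weak Popov Form by Doubling}\label{ssec:doubling}

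Let $A\in\R^{m\times m}$ have any rank and max-degree at most $d$, where $d\ge1$. Rectangular matrices are padded with zeros. A transformation that reduces $A$ can have degree about $md$, which is too large to write down. We therefore follow only the two ends of a product $uA$. For $N\ge1$ let
\[
 \N_N=\{(u,p,r)\in(\R^m)^3 : uA=p+rx^N\},\qquad \|(u,p,r)\|=\max\{\deg u+d-N,\ \deg p,\ \deg r\}.
\]
This module has rank $2m$. Degrees and reducedness in it refer to the shifted degree $\|\cdot\|$. It contains the rows of
\[
 Z_0=(I\mid A\mid0)\qquad\text{and}\qquad Z_1=(x^NI\mid0\mid\theta^N(A)),
\]
which have degree at most $d$.

\begin{definition}
A \emph{frame of level $N$} is a tuple $(\rho,P,R,L_0,L_1)$ such that $\N_N$ has a reduced basis $B=(U\mid P\mid R)$ with row degrees $\rho$, for which $L_0B=Z_0$ and $L_1B=Z_1$.
\end{definition}

The large block $U$ is not part of the frame, and it is not needed to double the level.

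\begin{lemma}\label{lem:double}
Let $(\rho,P,R,L_0,L_1)$ be a frame of level $N$, and let a prime denote the image under $\theta^N$.
\begin{enumerate}
\item[(1)] Let $C$ be a $(\rho,\rho)$-reduced basis of the left kernel of $\binom{R}{P'}$, with row degrees $\sigma$.
\item[(2)] Solve $KC=(-L_1\mid L_0')$, $\ \bar L_0C=(L_0\mid0)$ and $\bar L_1C=(0\mid L_1')$.
\item[(3)] Let the columns of $H$ be a $(-\sigma)$-reduced basis of the right kernel of $K$, with degrees $-\tau$.
\item[(4)] Solve $H(P^+\mid R^+)=C\diag(P,R')$.
\end{enumerate}
These equations have unique solutions over $\R$, and $(\tau,P^+,R^+,\bar L_0H,\bar L_1H)$ is a frame of level $2N$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ consist of the pairs $(u_1,p_1,r_1;u_2,p_2,r_2)\in\N_N\times\N_N'$ with $r_1+p_2=0$. The degree of a pair is the larger of its two degrees. The module $\mathcal E$ has rank $3m$, as $u_1,u_2,r_2$ are free parameters, and $C\diag(B,B')$ is a reduced basis of it with degrees $\sigma$. It contains the rows of $(-Z_1\mid Z_0')$, $(Z_0\mid0)$ and $(0\mid Z_1')$. Hence (2) is uniquely solvable, $K$ has rank $m$, and $H$ has $2m$ columns.

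Define $\psi(u_1,p_1,r_1;u_2,p_2,r_2)=(u_1+u_2x^N,p_1,r_2)$. Since
\[
 (u_1+u_2x^N)A=u_1A+u_2A'x^N=p_1+(r_1+p_2)x^N+r_2x^{2N},
\]
this is a linear map $\mathcal E\to\N_{2N}$, and it does not increase degrees. We claim that
\begin{equation}\label{eq:lift}
 \text{every $v\in\N_{2N}$ has a preimage of degree at most $\max\{d,\|v\|\}$.}
\end{equation}
For $v=(u,p,r)$, write $u=u_1+u_2x^N$ with $\deg u_1<N$, and put $r_1=rx^N-u_2A'$. Then $r_1x^N=u_1A-p$, so $\deg r_1\le\max\{d,\deg p\}$. The pair $(u_1,p,r_1;u_2,-r_1,r)$ is the required preimage.

The rows of $\bar B=\psi(C\diag(B,B'))$ thus generate $\N_{2N}$ and have degrees at most $\sigma$. We have $K\bar B=\psi(-Z_1\mid Z_0')=0$. So $\bar B=HB^+$ for a unique matrix $B^+$ over $\R$, whose last two blocks solve (4). The columns of $H$ are independent, so the rows of $B^+$ inherit the equation $uA=p+rx^{2N}$ from $\bar B$. These $2m$ rows generate $\N_{2N}$, which has rank $2m$, so they form a basis.

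Apply the column version of \eqref{eq:red} to each column of $\bar B=HB^+$. It shows that the rows of $B^+$ have degrees at most $\tau$, so $\|cB^+\|\le\deg_\tau c$ for all $c$. Conversely, let $v=cB^+\neq0$, and choose $k\ge0$ with $\|v\|+k\ge d$. By \eqref{eq:lift}, $x^kv=z\bar B$ for some $z$ with $\deg_\sigma z\le\|v\|+k$. Then $x^kc=zH$, and $\deg H_{ij}\le\sigma_i-\tau_j$ gives
\[
 \deg_\tau c+k\le\deg_\sigma z\le\|v\|+k .
\]
Hence $B^+$ is reduced with degrees $\tau$. Finally, $\bar L_0HB^+=\psi(Z_0\mid0)$ and $\bar L_1HB^+=\psi(0\mid Z_1')$ are the matrices $Z_0$ and $Z_1$ of level $2N$.
\end{proof}

Only part of a frame is needed. Call an index of $\rho$, $\sigma$ or $\tau$ \emph{central} if its entry lies in $[0,d]$. The \emph{core} of each object in Lemma~\ref{lem:double} is obtained by deleting the entries, rows and columns that belong to non-central indices. By \eqref{eq:red}, every core has max-degree at most $d$.

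\begin{lemma}\label{lem:core}
From the core of a frame of level $N$, one can compute the core of a frame of level $2N$ in $\sO(\Cost(m,md))$.
\end{lemma}
\begin{proof}
We use two observations. First, the rows of $P,R,P^+,R^+$ at indices of negative degree vanish. Second, the columns of $K,\bar L_0,\bar L_1$ at indices with $\sigma_i>d$ vanish, because these matrices express vectors of degree at most $d$ in a reduced basis.

By the first, we may choose $C=\diag(I,C_1)$, where $I$ belongs to the indices of negative degree. The rows of $C_1$ have degree at least $0$. The central ones are supported on central columns, and can be taken to be the output of Corollary~\ref{cor:ker} for the core of $\binom R{P'}$ and $t=d$.

By the second, we may choose $H=\diag(H_1,I)$, where $I$ belongs to the indices with $\sigma_i>d$. The columns of $H_1$ have $\tau_j\le d$. The central ones are supported on central rows, and can be taken to be the output of the column version of Corollary~\ref{cor:ker} for the core of $K$ and $t=0$.

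With these choices, no non-central inner index contributes to the core of any of the products $KC$, $\bar L_iC$, $C\diag(P,R')$, $H(P^+\mid R^+)$ and $\bar L_iH$. So the core of each product is the product of the cores. The core of $C$ has independent rows and that of $H$ has independent columns. Steps (2) and (4) can therefore be done on the cores by Corollary~\ref{cor:div}, and the products by Proposition~\ref{prop:mult}.
\end{proof}

The next lemma tells us at which level to stop.

\begin{lemma}\label{lem:cramer}
Every $p\neq0$ in the row space of $A$ equals $uA$ for some $u$ with $\deg u<\deg p+md$. The left kernel of $A$ is generated by vectors of degree at most $md$.
\end{lemma}
\begin{proof}
The $\F$-spaces $Y_h=\{uA:\deg u<h,\ \deg uA<d\}$ increase with $h\ge0$ and have dimension at most $md$. Suppose $Y_h=Y_{h+1}$, and consider $uA\in Y_{h+2}$, where $u=u_0+xv$ with $u_0$ constant and $\deg v\le h$. Then $\deg(xvA)\le d$, so $vA\in Y_{h+1}=Y_h$, and hence $uA\in Y_{h+1}$. The chain is therefore constant from $h=md$ on. In other words, whenever $\deg vA<d$ there is a $\tilde v$ with $\tilde vA=vA$ and $\deg\tilde v<md$.

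Given $p=uA$, put $j=\max\{0,\deg p-d+1\}\le\deg p$ and write $u=u_0+x^jv$ with $\deg u_0<j$. Then $\deg vA<d$, and we replace $v$ by $\tilde v$. If $uA=0$ and $\deg u>md$, do the same with $j=1$. In $u=(u_0+x\tilde v)+x(v-\tilde v)$, both brackets are kernel vectors of smaller degree than $u$, and we conclude by induction.
\end{proof}

\begin{algorithm}[ht]
\caption{Row reduction by doubling}\label{alg:wpf}
\begin{algorithmic}[1]
\Require $A\in\R^{m\times m}$ of any rank, with $\maxdeg A\le d$.
\Ensure A weak Popov basis, for the zero shift, of the row space $\V$ of $A$.
\State $N\gets d$. Compute the core of a frame of level $d$.
\While{$N\le(m+1)d$}
 \State Apply Lemma~\ref{lem:core} and set $N\gets2N$.
\EndWhile
\State \Return the last $m$ columns of $\Ker\left(\left(\begin{smallmatrix}P&R\\-I&0\end{smallmatrix}\right),(\rho,0),d\right)$, where $\rho,P,R$ are the current cores.
\end{algorithmic}
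\end{algorithm}

\begin{theorem}\label{thm:wpf}
Algorithm~\ref{alg:wpf} is correct and has complexity $\sO(\Cost(m,md))$.
\end{theorem}
\begin{proof}
The module $\N_d$ is the left kernel of the matrix obtained by stacking $A$, $-I$ and $-x^dI$, and its shift is zero. So Corollaries~\ref{cor:ker} and~\ref{cor:div} give the first core. There are $O(\log 2m)$ doublings, which proves the cost bound.

Let $\mathcal K$ be the left kernel of the matrix in the last line. A pair $(c,p)$ lies in $\mathcal K$ exactly when the combination $c$ of the central rows of $B$ has the form $(u,p,0)$. In that case $p=uA\in\V$ and $\deg p\le\deg_\rho c$.

If $p=0$, then by Lemma~\ref{lem:cramer} and $N>(m+1)d$, the triple $(u,0,0)$ is a combination of triples of negative degree. These are combinations of rows of $B$ of negative degree, so $c=0$. Thus $(c,p)\mapsto p$ is injective on $\mathcal K$.

If $0\ne p\in\V$ and $\deg p\le d$, Lemma~\ref{lem:cramer} gives a triple $(u,p,0)\in\N_N$ of degree $\deg p$. Its central coordinates $c$ satisfy $(c,p)\in\mathcal K$ and $\deg_\rho c\le\deg p$.

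The projection is therefore a degree-preserving bijection between the elements of degree at most $d$ in $\mathcal K$ and in $\V$. Ties are broken to the right, so the leading position of such a pair $(c,p)$ is that of $p$. Hence the output is in weak Popov form. It generates all elements of $\V$ of degree at most $d$, which include the rows of $A$.
\end{proof}

\subsection{Arbitrary Shifts and Unbalanced Degrees}\label{ssec:shift}

Now let $V\in\R^{m\times m}$ be non-singular. Let $D\ge m$ bound either the sum of its row degrees or the sum of its column degrees, and put $d=\lceil D/m\rceil$. We first balance the degrees as in \cite{GSSV}.

\begin{lemma}\label{lem:lin}
In $O(mD)$ operations one can write down a non-singular matrix $A$ of size $m'\le2m$ and max-degree at most $d$ such that $p\in\R^mV$ if and only if $(p,0)\in\R^{m'}A$.
\end{lemma}
\begin{proof}
Read the rows of $V$ as relations among the generators $e_j$ of $\R^m/\R^mV$.

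Suppose the column degrees $c_j$ sum to at most $D$. Put $e_{j,0}=e_j$, and add generators $e_{j,a}$ with relations $e_{j,a}=x^de_{j,a-1}$ for $1\le a\le\lfloor c_j/d\rfloor$. In the old relations, replace $x^{k+ad}e_j$, where $0\le k<d$, by $x^ke_{j,a}$.

Suppose the row degrees sum to at most $D$. Write each row as $v=\sum_{a=0}^\alpha x^{ad}v_a$ with $\deg v_a<d$ and $\alpha=\lfloor\deg v/d\rfloor$. Add generators $h_1,\dots,h_\alpha$, and replace $v=0$ by the relations $h_a=v_a+x^dh_{a+1}$ for $0\le a\le\alpha$, where $h_0=h_{\alpha+1}=0$.

In both cases we add equally many generators and relations, at most $D/d\le m$, and the module is unchanged. It has finite dimension, so $A$ is non-singular.
\end{proof}

\begin{lemma}\label{lem:expand}
Let this $A$ be replaced by a weak Popov basis of its row space, and let $|\beta|=O(D)$. Let $T_\beta$ be the mosaic of $A^{-1}$ with heights $\beta$ and all windows equal to $[-d,0)$. Its left kernel consists of the $p\in\R^{m'}A$ with $\deg p_i<\beta_i$ for all $i$, and it can be computed in $\sO(\Cost(m,D))$.
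\end{lemma}
\begin{proof}
Put $\rem(p)=\{pA^{-1}\}A=p-\lfloor pA^{-1}\rfloor A$. This polynomial vector has degree less than $d$. It depends only on the class of $p$ modulo the row space of $A$, and it vanishes exactly on that row space. If $pT_\beta=0$, then $\deg\{pA^{-1}\}<-d$, so $\rem(p)$ has negative degree and is zero. The converse is clear.

Let $\rho$ be the row degrees of $A$. Then $A=\diag(x^{\rho_i})W$, where $W$ has max-degree $0$ and its constant term is, up to the order of the rows, triangular with non-zero diagonal. So $\maxdeg A^{-1}\le0$, and Newton iteration gives $O(d)$ terms of $A^{-1}$. With these, two matrix products apply $\rem$ to $O(m)$ vectors of degree at most $2d$.

From $x^Np=\theta^N(p)x^N$ we get
\[
 \rem(x^Np)=\rem\big(\theta^N(\rem p)\cdot\rem(x^NI)\big).
\]
We need the $O(m)$ vectors $\rem(x^{ad}e_i)$ for $0\le a\le\lceil\beta_i/d\rceil$. Use the identity for $N=2^kd$, with $k=0,1,2,\dots$. Round $k$ yields $\rem(x^{2N}I)$ and the needed vectors with $2^k\le a<2^{k+1}$, so $O(\log2m)$ rounds suffice. One more product gives the first $d$ terms of each series $\rem(x^{ad}e_i)A^{-1}=\{x^{ad}e_iA^{-1}\}$. Up to powers of $\theta$, these include the coefficients of $x^{-1},\dots,x^{-\beta_i-d}$ in row $i$ of $A^{-1}$, which determine $T_\beta$.
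\end{proof}

In Algorithm~\ref{alg:popov} the heights at the $m'-m$ added generators are always zero. Row $(i,k)$ of $T_\beta$ is ordered like the monomial $x^ke_i$ under the shift $w$.

\begin{algorithm}[ht]
\caption{Popov form for an arbitrary shift}\label{alg:popov}
\begin{algorithmic}[1]
\Require A non-singular $V\in\R^{m\times m}$ and any $w\in\ZZ^m$.
\Ensure The $w$-Popov basis of $\R^mV$.
\State Compute $A$ by Lemma~\ref{lem:lin} and reduce it by Algorithm~\ref{alg:wpf}.
\State $\beta\gets(1,\dots,1)\in\ZZ^m$. Declare all $m$ indices open.
\While{some index is open}
 \State Find the rows of $T_\beta$ that depend on their predecessors.
 \State For each $i$ with such a row $(i,k)$, set $\beta_i$ to the least such $k$ and close $i$.\label{l:cut}
 \State Double $\beta_i$ for each open $i$.
\EndWhile
\State \Return the Popov basis with pivot degrees $\beta$.
\end{algorithmic}
\end{algorithm}

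\begin{theorem}\label{thm:popov}
Algorithm~\ref{alg:popov} is correct. If $D\ge m$ bounds the sum of the row degrees of $V$ or the sum of its column degrees, it has complexity $\sO(\Cost(m,D))$, independently of the shift.
\end{theorem}
\begin{proof}
Let $\delta$ be the $w$-pivot degrees of $\R^mV$. The codimension of this module equals that of $\R^{m'}A$, so $|\delta|\le m'd\le4D$. By Lemmas~\ref{lem:lin} and~\ref{lem:expand}, the linear relations among the rows of $T_\beta$ are those among the corresponding monomials in $\R^m/\R^mV$.

If row $(i,k)$ depends on its predecessors, then $x^ke_i$ is a leading monomial of $\R^mV$. Hence $\beta_i\ge\delta_i$ for every closed index. After Line~\ref{l:cut} the remaining rows are independent, so at that point $|\beta|\le|\delta|$. Consequently $|\beta|\le8D$ at all times, and all indices are closed after $O(\log2D)$ rounds. At the end $\beta\ge\delta$ entrywise and $|\beta|\le|\delta|$, so $\beta=\delta$.

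Each round costs $\sO(\Cost(m,D))$ by Lemma~\ref{lem:expand} and Corollary~\ref{cor:profile}. For the last line, increase all $m$ heights by one, and express the $m$ new rows through those of $T_\delta$ by Lemma~\ref{lem:mosaic}(b). These relations form the Popov basis by Lemma~\ref{lem:pivot}(a).
\end{proof}

\section{The Matrices Arising in Decoding}\label{sec:special}

\subsection{Shift Register Problems: A Dual Algorithm}\label{ssec:dual}

The module $\M$ of Problem~\ref{prob:sr} has codimension up to $\ell\mu$, so Theorem~\ref{thm:popov} is too slow for Theorem~\ref{thm:main}. We read its pivot degrees off a right module of codimension $\mu$. We may assume that each $g_i$ is monic, say of degree $n_i$. Put
\[
 S_i=f_ig_i^{-1}\in\LL,\qquad h_i=\lfloor S_ix^\mu\rfloor,\qquad w=(\gamma_0,\ \gamma_1+n_1-\mu,\ \dots,\ \gamma_\ell+n_\ell-\mu).
\]
Let $\mathcal D$ be the right module of columns $z\in\R^{\ell+1}$ with $z_0+\sum_{i\ge1}h_iz_i\in x^\mu\R$. Let $\nu_0,\dots,\nu_\ell$ be its pivot degrees for the shift $-w$, where ties are now broken towards the \emph{smallest} index. The codimension of $\mathcal D$ is $|\nu|=\mu$.

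\begin{lemma}\label{lem:dual}
The $\gamma$-pivot degrees of $\M$ are $\delta_0=\nu_1+\dots+\nu_\ell$ and $\delta_i=n_i-\nu_i$ for $i\ge1$.
\end{lemma}
\begin{proof}
We first replace the moduli by $x^\mu$. As $\lambda,u_1,\dots,u_\ell$ range over $\R$, the vectors
\[
 v=\big(\lambda,\ ((\lambda S_i-u_i)g_i)_i\big)\qquad\text{and}\qquad v'=\big(\lambda,\ (\lambda h_i-u_ix^\mu)_i\big)
\]
range over $\M$ and over a module $\M'$ of codimension $\ell\mu$, respectively. For $i\ge1$,
\[
 \deg v_i+\gamma_i=\deg\big(v_i'+\lambda\{S_ix^\mu\}\big)+w_i .
\]
Since $w_i\le0\le\gamma_0$, the term $\lambda\{S_ix^\mu\}$ is zero or has smaller shifted degree than coordinate $0$. So $v$ under $\gamma$ and $v'$ under $w$ have the same degree and the same leading position. The $w$-pivot degrees $\delta'$ of $\M'$ therefore satisfy $\delta+\gamma=\delta'+w$.

Fix $i\in\{0,\dots,\ell\}$. Take $v'\in\M'$ and $z\in\mathcal D$, both with leading position $i$, such that $\deg v'_i=\delta'_i$ and $\deg z_i=\nu_i$. For $j\ne i$ we have
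\[
 \deg v'_j+w_j\le\delta_i'+w_i\qquad\text{and}\qquad\deg z_j-w_j\le\nu_i-w_i .
\]
The first inequality is strict for $j>i$ and the second for $j<i$. Hence $v'z$ has degree exactly $\delta_i'+\nu_i$. On the other hand,
\[
 v'z=\lambda\Big(z_0+\sum_{j\ge1}h_jz_j\Big)-\sum_{j\ge1}u_jx^\mu z_j
\]
lies in the two-sided ideal $x^\mu\R$, so $\delta'_i+\nu_i\ge\mu$. As $|\delta'|+|\nu|=(\ell+1)\mu$, equality holds for every $i$. Substituting $\delta'_i=\mu-\nu_i$ into $\delta+\gamma=\delta'+w$ gives the claim.
\end{proof}

\begin{algorithm}[ht]
\caption{Dual algorithm for MgLSSR}\label{alg:sr}
\begin{algorithmic}[1]
\Require An instance of Problem~\ref{prob:sr} with monic $g_i$.
\Ensure The zeroth column $(\lambda_0,\dots,\lambda_\ell)$ of the $\gamma$-Popov basis of $\M$.
\State Expand $S=(S_1,\dots,S_\ell)$ down to $x^{-2\mu}$.
\State Compute $\nu$ by the column version of Algorithm~\ref{alg:approx}, with the coordinates reversed.
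\State $\delta_0\gets\nu_1+\dots+\nu_\ell$ and $T\gets\Mos(S,\delta_0,W)$, where $W_i=[-\nu_i,0)$.
\State $\lambda_0\gets x^{\delta_0}-yT^{-1}$, where $y$ lists the coefficients of $x^{\delta_0}S$ in the windows.
\State For $j\ge1$, let $\lambda_j$ be row $(j,-\nu_j)$ of $T^{-1}$ if $\nu_j>0$, and $\lambda_j\gets0$ otherwise.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sr}
Algorithm~\ref{alg:sr} is correct and has complexity $\sO(\Cost(\ell,\mu))$.
\end{theorem}
\begin{proof}
For $(\lambda,r_1,\dots,r_\ell)\in\M$, the series $\lambda S_i$ and $r_ig_i^{-1}$ differ by a polynomial, so they agree on $W_i$. Recall that $\delta_i=n_i-\nu_i$. If $\deg r_i<\delta_i$, then $\lambda S_i$ vanishes on $W_i$. If $r_i$ is monic of degree $\delta_i$ and $\nu_i>0$, then the only non-zero coefficient of $\lambda S_i$ on $W_i$ is a $1$ at $-\nu_i$.

The matrix $T$ is square. If $\lambda T=0$, the remainders $r_i=\{\lambda S_i\}g_i$ have degree less than $\delta_i$. Then $(\lambda,r_1,\dots,r_\ell)\in\M$ involves only standard monomials, so it is zero. Thus $T$ is invertible. Applying the first paragraph to the rows described in Lemma~\ref{lem:pivot}(a) gives exactly the formulas in the last two lines.

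The expansions cost $\sO(\ell\,\Cost(1,\mu))$, and they suffice because $\nu_i+\delta_0\le2\mu$. The module $\mathcal D$ is defined by $\mu$ conditions on $\ell+1$ unknowns, so Theorem~\ref{thm:approx} gives $\nu$ in $\sO(\Cost(\ell+1,\mu))$. The mosaic $T$ has type $(\ell+1,\mu)$, and one use of Lemma~\ref{lem:mosaic}(b) gives all the $\lambda_j$.
\end{proof}

\subsection{Setting up the Interpolation Basis}

We state the last ingredient of Theorem~\ref{thm:mv} for remainders, where no restriction $n\le s$ is needed.

\begin{lemma}\label{lem:crt}
Let $b_1,\dots,b_n\in\F$ be such that the monic generator $G$ of $\bigcap_i\R(x-b_i)$ has degree $n$, and let $c_{i,t}\in\F$. Then $G$ and polynomials $R_1,\dots,R_\ell$ of degree less than $n$ with $R_t\equiv c_{i,t}\bmod(x-b_i)$ can be computed in $\sO(\Cost(\ell,n))$.
\end{lemma}
\begin{proof}
The case $n=1$ is trivial. Otherwise split the points into halves of sizes $n_1,n_2$, and recursively compute $G_1,R_t^{(1)}$ and $G_2,R_t^{(2)}$. The degree of a least common left multiple is subadditive, so both halves satisfy the hypothesis.

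The map $(u,v)\mapsto uG_1-vG_2$, for $\deg u<n_2$ and $\deg v<n_1$, is given by a square mosaic of type $(2,n)$. It is injective, because a common left multiple of $G_1$ and $G_2$ of degree less than $n$ is zero. By Lemma~\ref{lem:mosaic}(b) we find the preimages $(u_t,v_t)$ of $R_t^{(2)}-R_t^{(1)}$ and $(u,v)$ of $x^{n_1}G_2-x^{n_2}G_1$ in $\sO(\Cost(\ell+1,n))$. Then $R_t=R_t^{(1)}+u_tG_1$ and $G=(x^{n_2}+u)G_1$. Superadditivity bounds the cost of the recursion.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We show that the problems solved above are at least as hard as matrix multiplication over $\R$, and that $\Cost$ is the right bound for the latter. The link is that shift register problems contain all square mosaic systems with equal blocks.

\begin{lemma}\label{lem:embed}
Let $T$ be an invertible mosaic with $a\times a$ blocks of size $b\times b$, and let $y\in\F^{ab}$. In $O(a^2b)$ operations one can write down an instance of Problem~\ref{prob:sr} with $\ell=2a$ and $\mu=(2a+1)b$ that has the following properties. Any solution reveals $yT^{-1}$, and the zeroth column of the Popov basis reveals the first row in each block row of $T^{-1}$.
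\end{lemma}
\begin{proof}
Write $T$ as the mosaic of $(F_{cj})_{0\le c,j<a}$ with windows $[0,b)$, where all exponents in $F_{cj}$ lie in $(-b,b)$. Let $-F_{aj}$ be block $j$ of $y$, read as a polynomial of degree less than $b$. As the series $S_i$ take
\[
 \sum_{c=0}^a x^{-2cb}F_{cj}\,x^{-b}\quad(0\le j<a)\qquad\text{and}\qquad x^{-(2c+2)b}\quad(0\le c<a),
\]
and put $g_i=x^\mu$, $f_i=S_ix^\mu$ and $\gamma=0$.

Let $\deg\lambda\le2ab$, and consider the coefficients of $\lambda S_i$ on $[-b,0)$. They vanish for the second family if and only if $\lambda=\sum_{c=0}^au_cx^{2cb}$ with $\deg u_c<b$ and $u_a\in\F$. For the first family they then form the vector $(u_0,\dots,u_{a-1})T-u_ay$, because the terms $u_{c'}x^{2(c'-c)b}F_{cj}$ with $c'\ne c$ have no exponents in $[0,b)$.

It follows that $\M$ has no non-zero element of degree less than $2ab=\mu-b$. Its codimension is $\ell\mu=(\ell+1)\cdot2ab$, so all pivot degrees equal $2ab$. As in the proof of Theorem~\ref{thm:sr}, a solution has $u_a\ne0$ and $(u_0,\dots,u_{a-1})T=u_ay$. In the Popov row that belongs to series $j$ of the first family, $u_a=0$ and $(u_0,\dots,u_{a-1})T$ is the first unit vector of block $j$.
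\end{proof}

\begin{theorem}\label{thm:hard}
The following reductions have overhead quasi-linear in the input size.
\begin{enumerate}
\item[(a)] A product of two matrices in $\R^{m\times m}$ of max-degree less than $d$ reduces to one shifted Popov form of size $3m$ and max-degree $2d$. It also reduces to one zeroth column as in Theorem~\ref{thm:main}, with $\ell=6m$ and $\mu=O(md)$.
\item[(b)] A non-singular $a\times a$ linear system over $\F$ reduces to Problem~\ref{prob:sr} with $\ell=2a$ and $\mu=2a+1$.
\item[(c)] A non-singular $as\times as$ linear system over $\F_q$ reduces to Problem~\ref{prob:sr} with $\ell=4a$ and $\mu=(4a+1)s$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) For factors $A$ and $B$, consider
\[
 V=\begin{pmatrix}x^{2d}I&0&0\\-B&I&0\\0&-A&I\end{pmatrix},\qquad E=\begin{pmatrix}I&-A&0\\0&I&-B\\0&0&I\end{pmatrix}.
\]
For the block shift $(0,d,2d)$, the matrix $V$ is in weak Popov form, and its Popov form ends with the block row $(-AB\mid0\mid I)$. For the second claim, apply Lemma~\ref{lem:embed} to the mosaic of $u\mapsto uE\bmod x^{2d}$. It reveals the rows of $E^{-1}$, which has $AB$ as a block.

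(b) Every matrix is a mosaic with $b=1$.

(c) The isomorphism $\R/(x^s-1)\cong\F_q^{s\times s}$ costs $\sO(s^2)$ operations in $\F_q$ in either direction \cite[Section~1.2]{CLB}. It turns the system into $uE\equiv y\bmod(x^s-1)$, where $E\in\R^{a\times a}$ is invertible modulo $x^s-1$ and has max-degree less than $s$. The map $(u,v)\mapsto uE+v(x^s-1)$, on vectors of degree less than $s$, is an invertible mosaic with $2a\times2a$ blocks of size $s$.
\end{proof}

In each case our algorithms give back the usual cost of the embedded problem. Theorem~\ref{thm:main}, for example, solves (b) in $\sO(a^\omega)$ operations in $\F$ and (c) in $\sO((as)^\omega)$ operations in $\F_q$. The next statement is a matrix version of the lower bound of Chen and Ye \cite{CY}.

\begin{proposition}\label{prop:rank}
Let $\omega_0$ be the infimum of the admissible exponents $\omega$. The bilinear rank over $\F_q$ of multiplying matrices in $\R^{m\times m}$ of max-degree less than $2d$ is at least $\frac12\,s\,m^{\omega_0}d\min\{d,s\}^{\omega_0-2}$.
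\end{proposition}
\begin{proof}
Extend scalars to $\overline{\F}_q$. This does not increase the rank or change $\omega_0$ \cite[Chapter~15]{BCS}. The field $\F$ splits, with primitive idempotents $\varepsilon_a$, $a\in\ZZ/s\ZZ$, numbered so that $\theta(\varepsilon_{a+1})=\varepsilon_a$. For integers $a\le b$ put $\langle a,b\rangle=\varepsilon_ax^{b-a}$. Then $\langle a,b\rangle\langle b,c\rangle=\langle a,c\rangle$, and $\langle a,b\rangle\langle b',c\rangle=0$ if $b\not\equiv b'\bmod s$.

Let $n=\min\{d,s\}$, and consider $\lfloor s/n\rfloor$ products of $n\times n$ matrices, with all indices starting at $0$. For product $i$, attach entry $(a,b)$ of the left factor to $\langle in+a,(i+1)n+b\rangle$, and entry $(b,c)$ of the right factor to $\langle(i+1)n+b,(i+2)n+c\rangle$. The numbers $(i+1)n+b$ are distinct modulo $s$. So one skew product carries entry $(a,c)$ of product $i$ on $\langle in+a,(i+2)n+c\rangle$.

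These elements are independent over the central subring $\overline{\F}_q[x^s]$. We may thus take as entries polynomials in $x^s$ of degree less than $\lfloor d/n\rfloor$, and the factors still have degree less than $2d$. By interpolation and evaluation, this multiplies the number of independent products by $\lfloor d/n\rfloor$. With $m\times m$ matrices over $\R$ we obtain $p=\lfloor s/n\rfloor\lfloor d/n\rfloor\ge sd/(2n^2)$ independent products of size $mn$. By Sch\"onhage's asymptotic sum inequality \cite[Chapter~15]{BCS}, their rank is at least $p(mn)^{\omega_0}$.
\end{proof}

\section{Conclusion}

Over $\F_{q^s}[x;\theta]$, row reduction can be done within the cost bound for one matrix product. This holds for weak Popov forms of matrices of any shape and rank, and for Popov forms of non-singular matrices under any shift, where only the average degree matters. The same tools solve the key equation of Interleaved Gabidulin codes and the interpolation step for MV codes in $\sO(\ell n^{\omega-1})$.

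The optimality statements are reductions and a bound on bilinear rank. They are not unconditional lower bounds for all algorithms. They match our upper bounds for Popov forms and, when $\ell=O(\mu)$, for the zeroth column in Theorem~\ref{thm:main}. For a \emph{single} solution of Problem~\ref{prob:sr}, we have shown only that a polynomial improvement at $\mu=\Theta(\ell)$ or $\mu=\Theta(\ell s)$ would speed up the solution of dense linear systems. Whether one solution can be found faster at other parameters remains open. We have also not treated the root-finding step of MV decoding, nor tried to minimise the logarithmic factors.

\end{document}
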